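\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title[The MGT equation in nonsmooth domains]{Regularity for the Moore-Gibson-Thompson equation and for wave equations with memory in nonsmooth domains}
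\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the interior and boundary regularity theory of the Moore-Gibson-Thompson (MGT) equation, and of the wave equations with memory which contain it, to nonsmooth domains and rough kernels. In a $C^{1,\kappa}$ domain, square integrable Neumann data produce solutions with $(1+3\kappa)/(2+4\kappa)$ space derivatives, whose traces have $\kappa/(1+2\kappa)$ derivatives. For $0<\kappa<1$ this appears to be new even for the wave equation. The optimal interior exponent is $2/3$ for the classes of $C^{1,1}$ domains and of curvilinear polygons, and $1/2$ for the classes of Lipschitz and of $C^1$ domains. The kernel is subject to a single one-sided condition, which is necessary and sufficient for exponentially bounded well-posedness. We also identify the part of an MGT solution which lacks hidden regularity, and obtain the sharp Sobolev range for the compatibility condition on the initial data.
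\end{abstract}

\maketitle

\section{Introduction}
High intensity ultrasound in a thermally relaxing fluid is modelled by the Jordan-Moore-Gibson-Thompson equation, a quasilinear equation of third order in time. Its linear part is the Moore-Gibson-Thompson (MGT) equation
\begin{equation}\label{e:mgt}
u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=0\qquad\text{in }(0,T)\times\Omega,
\end{equation}
where $\alpha,b,c>0$ and $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with boundary $\Gamma$. We prescribe
\[
(u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2),\qquad \cT u=g\quad\text{on }\Sigma=(0,T)\times\Gamma,
\]
where $\cT$ is either the Dirichlet trace or the outward normal derivative $\partial_\nu$. After a rescaling of time we may assume $b=1$, and we put $\gamma=\alpha-c^2$.

Equation \eqref{e:mgt} is the case
\begin{equation}\label{e:special}
N(t)=F(t)=e^{-\alpha t},\qquad \xi=u_2-\Delta u_0
\end{equation}
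of the problem with memory
\begin{equation}\label{e:memory}
\begin{cases}
u_{tt}-\Delta u=-\gamma\displaystyle\int_0^tN(t-\tau)\Delta u(\tau)\,d\tau+F(t)\xi,\\[2mm]
u(0)=u_0,\quad u_t(0)=u_1,\quad \cT u=g .
\end{cases}
\end{equation}
The following results are the closest to ours.
\begin{enumerate}
\item[a)] For $g=0$, equation \eqref{e:mgt} generates a group; see Kaltenbacher \emph{et al.} \cite{KLM} and Marchand \emph{et al.} \cite{MMT}.
\item[b)] Bucci and Pandolfi \cite[Theorem~1.1]{BP} treat \eqref{e:memory} in smooth domains, with $N\in H^2(0,T)$. They show that $g\in L^2(\Sigma)$ produces $\alpha_0$ space derivatives, where $\alpha_0=0$ for Dirichlet data and $\alpha_0=2/3$ for Neumann data ($3/4$ in a parallelepiped). These are the exponents of the wave equation \cite{LLT,LT,Tataru}. Under homogeneous Dirichlet conditions they prove that $\partial_\nu u\in L^2(\Sigma)$ if $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$ and $\xi\in L^2(\Omega)$; for $\xi=0$ see also \cite{LS}.
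\item[c)] The theory of \eqref{e:mgt} in smooth domains was developed further by Triggiani \cite{Trig}, who includes the traces for Neumann data, by Triggiani and Wan \cite{TW}, and by Bucci and Eller \cite{BE}.
\end{enumerate}

In \cite{BP} an extension to nonsmooth domains is conjectured, and the regularity of the traces for \eqref{e:memory} with Neumann conditions is left open. We deal with both questions. The first requires a new estimate for the wave equation itself, since the exponent $2/3$ turns out to be false in general once the boundary is rough. We also find the weakest hypothesis on the kernel and, for the MGT equation, the weakest Sobolev regularity of $\xi$.

\subsection{Main results: synopsis}
The following assumptions are in force throughout.

\begin{hypotheses}
i) $\Omega$ is a bounded Lipschitz domain of class $\kappa\in[0,1]$. For $\kappa=0$ this imposes nothing more. For $0<\kappa\le1$ it means that $\Gamma$ is $C^{1,\kappa}$. We also assign the class $\kappa=1$ to curvilinear polygons, that is, to planar Lipschitz domains bounded by finitely many compact $C^{1,1}$ arcs.

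ii) $N$ and $F$ are real valued, and $e^{-\sigma t}N,\ e^{-\sigma t}F\in L^1(0,\infty)$ for some $\sigma$.
\end{hypotheses}

With a hat denoting the Laplace transform, our condition on the kernel reads
\begin{equation}\label{e:K}
\Re\big(\gamma p\widehat N(p)\big)\ \text{ is bounded below in some right half-plane.}\tag{K}
\end{equation}

Let $\{\varphi_j\}$ be a real orthonormal basis of $L^2(\Omega)$ with $-\Delta\varphi_j=\lambda_j^2\varphi_j$, $\lambda_j\ge0$, and $\cT\varphi_j=0$ in the variational sense. Let $\cE$ be its linear span. For $s\in\R$, let $X_s$ be the completion of $\cE$ in the norm given by
\[
\|\psi\|_s^2=\sum_j(1+\lambda_j^2)^s|(\psi,\varphi_j)|^2 .
\]
These are the spaces of \cite{BP}. In the Neumann case $X_s=H^s(\Omega)$ for $0\le s\le1$. On this scale, $\Delta$ stands for the realization of the Laplacian with homogeneous boundary conditions. The complementary trace $\cB$ and the exponent $\alpha_0$ are
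\begin{equation}\label{e:alpha}
\begin{aligned}
&\cB u=-\partial_\nu u, &&\alpha_0=0 &&\text{in the Dirichlet case},\\
&\cB u=u|_\Gamma, &&\alpha_0=\frac{1+3\kappa}{2+4\kappa} &&\text{in the Neumann case}.
\end{aligned}
\end{equation}
We put $\rho=1-\alpha_0$ and $H^s(\Sigma)=L^2(0,T;H^s(\Gamma))\cap H^s(0,T;L^2(\Gamma))$. Solutions are defined in Definition~\ref{d:solution}. Traces are defined for regular data and extended by continuity.

\begin{theorem}[Summary of the results]\label{t:main}
Let $T>0$. In ii) and iii) assume \eqref{e:K}. In iii) and iv) let $r=\rho+s$, where $s=0$ in the Dirichlet case and $s\in[0,1]$ in the Neumann case. All inclusions below hold with continuous dependence on the data.
\begin{itemize}
\item[i)] {\rm (Admissible kernels and interior regularity.)} Let $g=0$. The solutions of \eqref{e:memory} with $u_1=\xi=0$ satisfy a bound
\begin{equation}\label{e:wp}
\|u(t)\|_0\le Ce^{\omega t}\|u_0\|_0,\qquad t\ge0,\quad u_0\in\cE,
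\end{equation}
if and only if \eqref{e:K} holds. In this case, for every $s\in\R$ and $(u_0,u_1,\xi)\in X_s\times X_{s-1}\times X_{s-1}$,
\[
(u,u_t,u_{tt}-F\xi)\in C([0,T];X_s\times X_{s-1}\times X_{s-2}).
\]

\item[ii)] {\rm (From the boundary to the interior.)} If $u_0=u_1=\xi=0$ and $g\in L^2(\Sigma)$, then
\begin{equation}\label{e:b2i}
(u,u_t)\in C([0,T];X_{\alpha_0}\times X_{\alpha_0-1})
\end{equation}
and $u_{tt}\in L^2(0,T;X_{\alpha_0-2})$.

\item[iii)] {\rm (Traces for the equation with memory.)} If $g=0$ and $(u_0,u_1,\xi)\in X_r\times X_{r-1}\times X_{r-1}$, then $\cB u\in H^s(\Sigma)$. In the Neumann case, the solution in ii) satisfies
\[
u|_\Sigma\in H^{\beta}(\Sigma),\qquad \beta=2\alpha_0-1=\frac{\kappa}{1+2\kappa}.
\]

\item[iv)] {\rm (Traces for the MGT equation.)} Let $u$ solve \eqref{e:mgt} with $g=0$ and arbitrary $(u_0,u_1,u_2)\in X_r\times X_{r-1}\times X_{r-2}$. Then
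\begin{equation}\label{e:renorm}
\cB\big(u-e^{-c^2t}\eta\big)\in H^s(\Sigma),\qquad\text{where }\eta=(I-\Delta)^{-1}(u_2-\Delta u_0).
\end{equation}
In the Dirichlet case, in every Lipschitz domain, the estimate
\begin{equation}\label{e:compat}
\|\partial_\nu u\|_{L^2(\Sigma)}\le C\big(\|u_0\|_1+\|u_1\|_0+\|u_2-\Delta u_0\|_{\mu}\big)
\end{equation}
holds if and only if $\mu>-1/2$.

\item[v)] {\rm (Upper bounds for the Neumann exponent.)} Let $p\widehat N(p)$ be bounded in a right half-plane, as it is for the MGT and the wave equations. In a ball, \eqref{e:b2i} fails for some $g\in L^2(\Sigma)$ if $\alpha_0$ is replaced by any number larger than $2/3$. For each $\kappa$ there is a $C^{1,\kappa}$ domain, of class $C^1$ if $\kappa=0$, in which the same happens for any number larger than $(1+\kappa)/2$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. Condition \eqref{e:K} holds if $N$ has bounded variation, since $p\widehat N$ is then bounded. The solution on $[0,T]$ depends only on $N|_{(0,T)}$, so every $N\in BV(0,T)$, and in particular every $N\in H^2(0,T)$, is covered. The condition also holds if $\gamma N$ is nonnegative and nonincreasing. Indeed, such a function is a positive superposition of indicators of intervals $(0,\tau)$, and $\Re(1-e^{-p\tau})\ge0$. Singular kernels such as $\gamma N(t)=t^{-1/2}$ are therefore allowed, and so are sums of kernels of the two types.

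2. By v), the value \eqref{e:alpha} is optimal for $\kappa=0$ and $\kappa=1$, and the exponent $2/3$ of \cite{BP,Tataru} fails in some $C^{1,\kappa}$ domain for every $\kappa<1/3$. We do not determine the optimal exponent for $0<\kappa<1$. It lies between $\alpha_0$ and $\min\{2/3,(1+\kappa)/2\}$, and these two numbers differ by at most $\min\{\kappa^2,1/15\}$.

3. The Neumann results rest on a bound of size $\lambda^{\rho}$ for the traces of spectral clusters of frequency $\lambda$. In smooth domains the bound $\lambda^{1/3}$ is due to Tataru \cite{Tataru}; a proof by energy methods was given by Barnett, Hassell and Tacy \cite{BHT}. Blair \cite{Blair} obtains it for Lipschitz metrics, hence whenever the double of $\Omega$ carries such a metric. The bound $\lambda^{1/2}$ for $\kappa=0$ is just the trace inequality. We know of no earlier result for $0<\kappa<1$, nor of examples showing that $\lambda^{1/3}$ can fail.
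\end{remarks}

\subsection{Orientation}
Section~\ref{s:prelim} collects the facts we need on wave equations, and Section~\ref{s:neumann} proves the Neumann trace estimate. In Section~\ref{s:memory} the solutions of \eqref{e:memory} are obtained from waves by a change of the Laplace variable. This replaces the MacCamy transformation of \cite{BP} and requires no derivative of the kernel. Assertions i) and ii) are proved in Section~\ref{s:interior}, assertions iii) and iv) in Section~\ref{s:traces}, and v) in Section~\ref{s:sharp}.

\section{Preliminaries on wave equations}\label{s:prelim}
We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and $\Lambda=(-\Delta)^{1/2}$. The span of the $\varphi_j$ with $\lambda_j\in I$ is denoted by $\cE_I$. Integrals with no indicated domain are over $\Omega$.

A bounded Lipschitz domain admits a smooth vector field $Z_0$ with $Z_0\cdot\nu\ge1$ a.e.\ on $\Gamma$, and
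\begin{equation}\label{e:trace}
\|v\|_\Gamma^2\le C\|v\|\,\|v\|_{H^1(\Omega)};
\end{equation}
see \cite[\S1.5.1]{Grisvard}. Let $v\in H^1(\Omega)$ with $\Delta v\in L^2(\Omega)$. By a theorem of Ne\v cas \cite[Theorem~4.24]{McLean}, $v|_\Gamma\in H^1(\Gamma)$ if and only if $\partial_\nu v\in L^2(\Gamma)$. We call $v$ \emph{regular} in this case; the elements of $\cE$ are regular. The space $C^\infty(\overline\Omega)$ is dense in the space of regular functions with its natural norm \cite{CD}; see also \cite{Spence}. Hence the Rellich identity
\begin{equation}\label{e:rellich}
\begin{split}
&\int_\Gamma (Z\cdot\nu)\big(|\partial_\nu v|^2-|\nabla_\Gamma v|^2\big)+2\Re\big[(Z\cdot\nabla_\Gamma\bar v)\,\partial_\nu v\big]\\
&\qquad=\int 2\Re\big[(Z\cdot\nabla\bar v)\Delta v+DZ\,\nabla v\cdot\nabla\bar v\big]-(\dv Z)|\nabla v|^2
\end{split}
\end{equation}
holds for regular $v$ and real Lipschitz vector fields $Z$.

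Take $Z=Z_0$, write $\Delta v=(\Delta+\mu)v-\mu v$ with $\mu\in\R$, and integrate $\mu Z_0\cdot\nabla|v|^2$ by parts. This gives
\begin{equation}\label{e:necas}
\|\partial_\nu v\|_\Gamma^2\le C\big(\|\nabla_\Gamma v\|_\Gamma^2+Q\big),\qquad
\|\nabla_\Gamma v\|_\Gamma^2\le C\big(\|\partial_\nu v\|_\Gamma^2+Q\big),
\end{equation}
where $C$ depends only on $\Omega$ and
\[
Q=\|(\Delta+\mu)v\|\,\|\nabla v\|+\|\nabla v\|^2+|\mu|\big(\|v\|^2+\|v\|_\Gamma^2\big).
\]

Let $Y$ be a separable Hilbert space. We say that a linear map $B\colon\cE\to Y$ has \emph{order} $r$ if
\[
\|B\psi\|_Y\le C(1+k)^r\|\psi\|\qquad\text{for }\psi\in\cE_{[k,k+1)},\quad k=0,1,2,\dots
\]
The passage from such bounds to estimates for waves is standard.

\begin{lemma}\label{l:wave}
If $B$ has order $r$, then $B$ is bounded on $X_s$ for $s>r+1/2$, and for $\psi_0,\psi_1\in\cE$
\begin{equation}\label{e:wave}
\int_0^\infty e^{-2t}\Big\|B\Big(\cos(t\Lambda)\psi_0+\frac{\sin(t\Lambda)}{\Lambda}\psi_1\Big)\Big\|_Y^2dt\le C\big(\|\psi_0\|_r^2+\|\psi_1\|_{r-1}^2\big).
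\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\sum_k\psi^k$ with $\psi^k\in\cE_{[k,k+1)}$. The first claim follows from the Cauchy-Schwarz inequality. For the second, expand
\[
Be^{\pm it\Lambda}\psi=\sum_{l\ge0}\frac{(\pm it)^l}{l!}\sum_ke^{\pm ikt}B(\Lambda-k)^l\psi^k .
\]
By Parseval's identity, each inner sum has norm at most $C\|\psi\|_r$ in $L^2(0,2\pi;Y)$, uniformly in $l$. The left hand side thus obeys a bound of the same form. Since $e^{it\Lambda}$ is unitary on $X_r$, this bound holds on every interval of length $2\pi$. This proves \eqref{e:wave}, apart from the component of $\psi_1$ in $\cE_{[0,1)}$. The contribution of that component at time $t$ has norm at most $Ct\|\psi_1\|_{r-1}$.
\end{proof}

\section{Neumann traces in nonsmooth domains}\label{s:neumann}
The next estimate is the core of the paper. We use a multiplier of Morawetz type \cite{Morawetz} which vanishes on $\Gamma$ and reaches its full size within a thin layer. It controls the normal derivative in the layer and produces no boundary term. In the Neumann case $2\rho=(1+\kappa)/(1+2\kappa)$.

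\begin{proposition}\label{p:cluster}
In the Neumann case, for $1\le w\le\lambda$ and $v\in\cE_{[\lambda-w,\lambda+w]}$,
\begin{equation}\label{e:cluster}
\|v\|_\Gamma^2\le C\lambda^{2\rho}w^{3/4}\|v\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
If $\kappa=0$, or if $\lambda$ stays bounded, this follows from \eqref{e:trace}. So let $\kappa>0$ and let $\lambda$ be large. We may assume that $v$ is real and $\|v\|=1$.

\smallskip\noindent
{\bf 1. Two identities and three scales.} Put
\[
f=(\Delta+\lambda^2)v,\qquad L=|\nabla v|^2-\lambda^2v^2,\qquad e=|\nabla v|^2+\lambda^2v^2 .
\]
Then $\|f\|\le3\lambda w$ and $\int e\le5\lambda^2$. If $Z$ is Lipschitz and $Z\cdot\nu=0$ on $\Gamma$, the left hand side of \eqref{e:rellich} vanishes. Substituting $\Delta v=f-\lambda^2v$ we get
\begin{equation}\label{e:id1}
2\int DZ\,\nabla v\cdot\nabla v=\int(\dv Z)L+O\big(\lambda^2w\|Z\|_\infty\big).
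\end{equation}
If $\psi$ is a Lipschitz function, testing the equation with $\psi v$ gives
\begin{equation}\label{e:id2}
\int\psi L=-\int v\,\nabla\psi\cdot\nabla v+O\big(\lambda w\|\psi\|_\infty\big).
\end{equation}
We introduce a length $\ell$, an angle $\theta$ and a thickness $\delta$ by
\[
\ell=\lambda^{-1/(1+2\kappa)},\qquad\theta=\ell^\kappa,\qquad\delta=\ell\theta .
\]
They satisfy
\begin{equation}\label{e:scales}
\delta^{-1}=\lambda\theta=\lambda^{2\rho},\qquad
\frac\theta\ell=\frac{\theta^2}\delta=\lambda^{-2}\delta^{-3},\qquad
\lambda\delta^{-1}\le\lambda^2\le\delta^{-3}.
\end{equation}
Let $d(x)=\operatorname{dist}(x,\Gamma)$ and
\[
q=(1-d/\delta)_+,\qquad a=\tfrac13(1-q^3),\qquad v_d=\nabla d\cdot\nabla v .
\]
Then $a=0$ on $\Gamma$ and $\nabla a=\delta^{-1}q^2\nabla d$.

\smallskip\noindent
{\bf 2. Boundaries of class $C^{1,\kappa}$.} Extend $-\nu$ to a compactly supported $C^{0,\kappa}$ field on $\R^n$. Let $W$ be its mollification at scale $\ell$, and put $V=W/\max\{|W|,1/2\}$. Then $|V|\le1$ and $|DV|\le C\theta/\ell$.

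For a.e.\ $x\in\Omega$ we have $\nabla d(x)=-\nu(\bar x)$, where $\bar x$ is the point of $\Gamma$ nearest to $x$. Since $\delta\le\ell$, it follows that $|V|=1$ and $|V-\nabla d|\le C\theta$ a.e.\ in $\{d<\delta\}$. Both vectors have unit length, so that in this layer
\[
V\cdot\nabla d=1-\tfrac12|V-\nabla d|^2=1+O(\theta^2).
\]
For $Z=aV$ we therefore have, by \eqref{e:scales},
\begin{align*}
DZ\,\nabla v\cdot\nabla v&=\delta^{-1}q^2v_d\big(v_d+O(\theta)|\nabla v|\big)+O(\lambda^{-2}\delta^{-3})|\nabla v|^2,\\
\dv Z&=\delta^{-1}q^2+O(\lambda^{-2}\delta^{-3}).
\end{align*}
Let $J=\|qv_d\|$. By \eqref{e:id2}, $|\int q^2L|\le2\delta^{-1}J+C\lambda w$. Inserting all this in \eqref{e:id1} and using \eqref{e:scales}, we find
\begin{equation}\label{e:J}
\delta^{-1}J^2\le C\big(\delta^{-2}J+\delta^{-3}w\big),\qquad\text{whence}\quad J\le C\delta^{-1}w^{1/2}.
\end{equation}
On $\Gamma$ we have $-V\cdot\nu\ge1/2$. The divergence theorem for the field $q^2v^2V$ now gives
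\[
\|v\|_\Gamma^2\le C\big(J+\lambda\theta+\delta^{-1}+\theta/\ell\big)\le C\delta^{-1}w^{1/2},
\]
which implies \eqref{e:cluster}.

\smallskip\noindent
{\bf 3. Curvilinear polygons: the energy near a vertex.} Here $\delta=\lambda^{-2/3}$. Place a vertex at the origin, and let $x(t)$ be the arclength parametrization of either arc issuing from it. Define a tangent field $W$ on $\Gamma$ by $W(x(t))=\chi(t)\,t\,x'(t)$ on these two arcs and $W=0$ elsewhere. Here $\chi$ is a smooth cutoff with small support, equal to $1$ near $t=0$.

Since $(tx'-x)'=tx''=O(t)$, the field $P=(W-x)/|x|$, with $P(0)=0$, is Lipschitz on $\Gamma$. Extend it to a Lipschitz field on the plane. For $\delta\le R\le1$ put
\[
\langle x\rangle=(|x|^2+R^2)^{1/2},\qquad Z=\frac{x+|x|P(x)}{\langle x\rangle}.
\]
Then $Z\cdot\nu=0$ on $\Gamma$, while $|Z|\le C$ and $DZ=D^2\langle x\rangle+O(1)$ uniformly in $R$. Moreover
\[
D^2\langle x\rangle\ge R^2\langle x\rangle^{-3}I,\qquad
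\Delta\langle x\rangle=\langle x\rangle^{-1}+R^2\langle x\rangle^{-3},\qquad 2|\nabla v|^2=e+L .
\]
Hence \eqref{e:id1} and \eqref{e:id2} yield
\[
\int R^2\langle x\rangle^{-3}e\le\int\langle x\rangle^{-1}L+C\lambda^2w\le\int\lambda^{-1}\langle x\rangle^{-2}e+C\lambda^2w .
\]
The weight $\lambda^{-1}\langle x\rangle^{-2}$ is at most $1$ where $\langle x\rangle\ge\lambda^{-1/2}$. Elsewhere it is at most $\lambda^{-1/6}R^2\langle x\rangle^{-3}$, because $R\ge\lambda^{-2/3}$, and this part is absorbed on the left. We conclude that $\int_{|x|<R}e\le C\lambda^2\min\{1,wR\}$.

Let $r(x)$ be the distance from the set of vertices. Summation over dyadic values of $R$ gives
\begin{equation}\label{e:vertex}
\int(r+\delta)^{-1/2}e\le C\lambda^2w^{1/2}.
\end{equation}

\smallskip\noindent
{\bf 4. Curvilinear polygons: conclusion.} Fix $\varepsilon>0$ small. In $\{d<2\varepsilon r\}$ the function $d$ is locally the distance from a single $C^{1,1}$ arc, attained at an interior point of it, and $|D^2d|\le C$ there. Put
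\[
\psi=(\varepsilon r-d)_+(r+\delta)^{-1/2},\qquad Z=\psi a\nabla d,\qquad J^2=\int\psi q^2v_d^2 .
\]
Then $\psi\le C$ and $|\nabla\psi|\le C(r+\delta)^{-1/2}$. The field $Z$ is Lipschitz, it vanishes on $\Gamma$, and
\[
DZ=\delta^{-1}\psi q^2\,\nabla d\otimes\nabla d+O\big((r+\delta)^{-1/2}\big).
\]
By \eqref{e:id2} and \eqref{e:vertex}, $|\int\psi q^2L|\le C(\delta^{-1}J+\lambda w)$. Thus \eqref{e:id1} and \eqref{e:vertex} lead again to \eqref{e:J}.

Let $\chi_1$ be a cutoff which vanishes for $\varepsilon r\le2\delta$ and equals $1$ for $\varepsilon r\ge3\delta$, with $|\nabla\chi_1|\le C\delta^{-1}$. On the support of $\chi_1q$ we have $\psi\ge C^{-1}(r+\delta)^{1/2}$. The divergence theorem for $\chi_1q^2v^2\nabla d$, together with \eqref{e:vertex}, gives
\[
\int_\Gamma\chi_1v^2\le C\delta^{-1}+CJ\,\|(r+\delta)^{-1/4}v\|\le C\delta^{-1}w^{3/4}.
\]
Finally, multiply $v$ by a similar cutoff supported in $\{\varepsilon r<4\delta\}$ and apply \eqref{e:trace}. By \eqref{e:vertex},
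\[
\int_{\Gamma\cap\{\varepsilon r<3\delta\}}v^2\le C\lambda^{-1}\int_{\varepsilon r<4\delta}e\le C\lambda\delta^{1/2}w^{1/2}=C\delta^{-1}w^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}
Non-concentration bounds like the one in Step~3 were proved by Christianson and Toth \cite{CT} for eigenfunctions of convex, piecewise smooth planar domains.
\end{remark}

\begin{corollary}\label{c:order}
For both boundary conditions, $\cB\colon\cE\to L^2(\Gamma)$ has order $\rho$. In the Neumann case, $\cB\colon\cE\to H^1(\Gamma)$ has order $\rho+1$.
\end{corollary}

\begin{proof}
Let $v\in\cE_{[k,k+1)}$, $\lambda=k+1$ and $\mu=\lambda^2$. Then $Q\le C\lambda^2(\|v\|^2+\|v\|_\Gamma^2)$. In the Dirichlet case, where $\rho=1$, use the first inequality in \eqref{e:necas}. In the Neumann case use \eqref{e:cluster} with $w=1$ and then the second inequality.
\end{proof}

In particular $\cB$ is bounded from $X_{\rho+1}$ to $L^2(\Gamma)$, and its adjoint $\cB^*$ maps $L^2(\Gamma)$ to $X_{-\rho-1}$. We next estimate the Neumann-to-Dirichlet map. No logarithm is lost, because the power of $w$ in \eqref{e:cluster} is less than $1$.

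\begin{proposition}\label{p:ntd}
In the Neumann case let $\cG(z)=\cB(z^2-\Delta)^{-1}\cB^*$ and $\beta=1-2\rho$. For $\Re z\ge1$ and $\phi\in L^2(\Gamma)$,
\[
|z|^\beta\|\cG(z)\phi\|_\Gamma+\|\cG(z)\phi\|_{H^\beta(\Gamma)}\le C\|\phi\|_\Gamma .
\]
\end{proposition}

\begin{proof}
Put $\lambda=|z|$. For $\tau\ge0$, both numbers $|z\pm i\tau|$ are at least $\max\{1,|\lambda-\tau|\}$, and one of them is at least $(\lambda^2+\tau^2)^{1/2}$. Hence
\[
|z^2+\tau^2|\ge\tfrac14(\lambda+\tau)(1+|\lambda-\tau|).
\]
If $\Pi_I$ is the orthogonal projection onto $\cE_I$, the frequencies in $I$ contribute to $\cG(z)$ the operator $\cB\Pi_I(z^2-\Delta)^{-1}(\cB\Pi_I)^*$.

For $I=\{\tau\le2\lambda\colon 2^k\le1+|\lambda-\tau|<2^{k+1}\}$, $k\ge0$, its norm is at most $C\lambda^{2\rho-1}2^{-k/4}$ by \eqref{e:cluster}. For $I=(2^k\lambda,2^{k+1}\lambda]$, $k\ge1$, it is at most $C(2^k\lambda)^{-1}$ by \eqref{e:trace}. Summing, we obtain $\|\cG(z)\phi\|_\Gamma\le C\lambda^{-\beta}\|\phi\|_\Gamma$.

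The function $v=(z^2-\Delta)^{-1}\cB^*\phi$ is the $H^1$ solution of $\Delta v=z^2v$, $\partial_\nu v=\phi$, so it is regular. Testing with $\bar z\bar v$ and taking real parts gives
\begin{equation}\label{e:energy}
(\Re z)\big(\|\nabla v\|^2+\lambda^2\|v\|^2\big)\le\lambda\|\phi\|_\Gamma\|v\|_\Gamma .
\end{equation}
Choose $\mu=-\Re(z^2)$ in \eqref{e:necas}. Then $\|(\Delta+\mu)v\|\le2\lambda(\Re z)\|v\|$, and \eqref{e:energy} shows that $Q\le C(\|\phi\|_\Gamma^2+\lambda^2\|v\|_\Gamma^2)$. Therefore $\|\cG(z)\phi\|_{H^1(\Gamma)}\le C\lambda^{1-\beta}\|\phi\|_\Gamma$. Interpolation between $L^2(\Gamma)$ and $H^1(\Gamma)$ completes the proof.
\end{proof}

\section{The equation with memory as a subordinated wave equation}\label{s:memory}
For a regular function $v$, Green's formula reads
\[
(\Delta v,\varphi_j)=-\lambda_j^2(v,\varphi_j)+\int_\Gamma\cT v\,\cB\varphi_j .
\]
This leads to the following notion of solution. The datum $g$ is extended by zero outside $(0,T)$, and $*$ is the convolution on $(0,t)$.

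\begin{definition}\label{d:solution}
The solution of \eqref{e:memory} is $u=\sum_jy_j(t)\varphi_j$, where $y_j\in W^{2,1}_{\rm loc}[0,\infty)$ solves
\begin{equation}\label{e:mode}
y_j''=(I-\gamma N*)\big(-\lambda_j^2y_j+g_j\big)+F\,(\xi,\varphi_j),\qquad g_j=\int_\Gamma g\,\cB\varphi_j,
\end{equation}
with $y_j(0)=(u_0,\varphi_j)$ and $y_j'(0)=(u_1,\varphi_j)$. The solution of the MGT equation is the one corresponding to \eqref{e:special}.
\end{definition}

After two integrations, \eqref{e:mode} is a scalar Volterra equation of the second kind. It has a unique solution, and this solution is exponentially bounded. The convergence of the series is part of Theorem~\ref{t:main}.

\subsection{A change of the Laplace variable}
Fix $\sigma_0\ge2$ such that $\int_0^\infty e^{-\sigma_0t}|\gamma N|\,dt\le1/4$. For $\Re p\ge\sigma_0$ put
\[
m(p)=\big(1-\gamma\widehat N(p)\big)^{-1/2},\qquad\zeta(p)=p\,m(p).
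\]
Then $|m-1|\le1/4$, and $m(p)\to1$ as $|p|\to\infty$ by the Riemann-Lebesgue lemma. For each integer $k$, the binomial series shows that $m^k=1+\widehat h_k$ with $e^{-\sigma_0t}h_k\in L^1(0,\infty)$. The operators $M^k=I+h_k*$ are thus bounded on $C([0,T];Y)$ and on $L^2(0,T;Y)$. Componentwise, the transform of \eqref{e:mode} is
\begin{equation}\label{e:laplace}
(\zeta^2-\Delta)\widehat u=m\zeta u_0+m^2\big(u_1+\widehat F\xi\big)+\cB^*\widehat g .
\end{equation}

\begin{lemma}\label{l:K}
Condition \eqref{e:K} holds if and only if $\Re\zeta$ is bounded below on some line $\Re p=\sigma_1\ge\sigma_0$. In this case there is $\sigma\ge\sigma_0$ such that
\begin{equation}\label{e:zeta}
\Re\zeta(p)-1\ge\Re p-\sigma\qquad\text{for }\Re p\ge\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $k=\gamma\widehat N=1-m^{-2}$. Then $\Im k=2|m|^{-4}\Re m\,\Im m$, and the factor $2|m|^{-4}\Re m$ lies between two positive constants. On the line $p=\sigma_1+i\tau$,
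\[
\Re(pk)=-\tau\Im k+O(1),\qquad\Re(\zeta-p)=-\tau\Im m+O(1).
\]
So one of these functions is bounded below on the line if and only if the other is. In the half-plane $\Re p\ge\sigma_1$ the functions $e^{-pk}$ and $e^{p-\zeta}$ are $O(e^{\varepsilon|p|})$ for every $\varepsilon>0$. By the Phragm\'en-Lindel\"of theorem, the lower bounds extend from the line to the half-plane. This proves the equivalence, and it gives \eqref{e:zeta} for large $\sigma$.
\end{proof}

\subsection{Cosine and sine operators with memory}
The next result is a subordination principle in the spirit of Pr\"uss \cite{Pruess}. The use of composition operators on Hardy spaces to carry observation estimates over to Volterra equations is due to Haak and Jacob \cite{HJ}.

\begin{proposition}\label{p:sub}
Assume \eqref{e:K}. There are operators $\cC(t)$ and $\cS(t)$, real and diagonal in the basis $\{\varphi_j\}$, whose Laplace transforms are $\zeta(\zeta^2-\Delta)^{-1}$ and $(\zeta^2-\Delta)^{-1}$, with the following properties.
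\begin{itemize}
\item[a)] For every $s$, the families $\cC(t)\colon X_s\to X_s$ and $\cS(t)\colon X_{s-1}\to X_s$ are strongly continuous and exponentially bounded.
\item[b)] If $B\colon\cE\to Y$ satisfies \eqref{e:wave}, then for $\psi\in\cE$
\[
\|B\cC\psi\|_{L^2(0,T;Y)}\le C\|\psi\|_r,\qquad\|B\cS\psi\|_{L^2(0,T;Y)}\le C\|\psi\|_{r-1}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $\lambda\in\R$. By \eqref{e:zeta}, the function $E(p)=(\zeta(p)-i\lambda)^{-1}$ has positive real part for $\Re p>\sigma$, and $(p-\sigma)|E(p)|\le1$ for real $p>\sigma$. By the Herglotz-Nevanlinna theorem,
\[
E(p)=\int_\R\frac{d\mu(\tau)}{p-\sigma-i\tau}
\]
for a positive measure $\mu$ of mass at most $1$. So $E$ is the transform of the continuous function $e_\lambda(t)=e^{\sigma t}\int_\R e^{i\tau t}d\mu(\tau)$, and $|e_\lambda(t)|\le e^{\sigma t}$.

The functions $c_\lambda=(e_\lambda+e_{-\lambda})/2$ and $s_\lambda=e_\lambda*e_{-\lambda}$ have transforms $\zeta/(\zeta^2+\lambda^2)$ and $1/(\zeta^2+\lambda^2)$. They are real, since $\zeta$ is real on the real axis. Moreover $2i\lambda s_\lambda=e_\lambda-e_{-\lambda}$. Hence
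\[
|c_\lambda(t)|\le e^{\sigma t},\qquad(1+|\lambda|)\,|s_\lambda(t)|\le(1+t)e^{\sigma t}.
\]
Define $\cC(t)\varphi_j=c_{\lambda_j}(t)\varphi_j$ and $\cS(t)\varphi_j=s_{\lambda_j}(t)\varphi_j$. Strong continuity follows by dominated convergence.

b) We use a theorem of Elliott and Jury \cite{EJ}: if $\Phi$ is holomorphic and $\Re\Phi(z)\ge\Re z$ for $\Re z>0$, then $f\mapsto f\circ\Phi$ is a contraction on the Hardy space $H^2(\Re z>0)$. By expansion in an orthonormal basis, the same is true for $Y$-valued functions.

By \eqref{e:wave} and the Paley-Wiener theorem, the functions $Bz(z^2-\Delta)^{-1}\psi$ and $B(z^2-\Delta)^{-1}\psi$ belong to $H^2(\Re z>1;Y)$, with norms at most $C\|\psi\|_r$ and $C\|\psi\|_{r-1}$. By \eqref{e:zeta}, the quoted theorem applies to $\Phi(z)=\zeta(z+\sigma)-1$. The compositions of the two functions with $\zeta$ therefore obey the same bounds in $H^2(\Re p>\sigma;Y)$. These compositions are the transforms of $B\cC\psi$ and $B\cS\psi$, and Plancherel's theorem concludes the proof.
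\end{proof}

Under \eqref{e:K}, equations \eqref{e:laplace} and \eqref{e:mode} now give the representation formulas
\begin{align}
u&=M\cC u_0+M^2\big(\cS u_1+F*\cS\xi\big)+\cS*\cB^*g,\label{e:u}\\
u_t&=\cS\Delta u_0+M\big(\cC u_1+F*\cC\xi\big)+M^{-1}\big(\cC*\cB^*g\big),\label{e:ut}\\
u_{tt}&=F\xi+M^{-2}\big(\Delta u+\cB^*g\big).\label{e:utt}
\end{align}

\section{Interior regularity}\label{s:interior}

\begin{proof}[Proof of Theorem~\ref{t:main}, i) and ii)]
{\bf 1. The initial data and the parameter $\xi$.} Assume \eqref{e:K} and $g=0$. The regularity stated in i) is read off from \eqref{e:u}--\eqref{e:utt} and Proposition~\ref{p:sub}~a). So is the bound \eqref{e:wp}.

\smallskip\noindent
{\bf 2. Necessity of \eqref{e:K}.} Fix a nonzero $\chi\in C_c^\infty(\Omega)$. For real $\tau$ with $|\tau|\ge1$, the function $\psi=\chi e^{i\tau x_1}$ satisfies $\|(\Delta+\tau^2)\psi\|\le C_1|\tau|\,\|\psi\|$. Hence
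\begin{equation}\label{e:gap}
|\lambda_j^2-\tau^2|\le C_1|\tau|\qquad\text{for some }j .
\end{equation}
Assume \eqref{e:wp} and take $u_0=\varphi_j$. By \eqref{e:laplace} and analytic continuation,
\[
(\zeta^2+\lambda_j^2)\widehat y_j=m\zeta,\qquad|\widehat y_j(p)|\le\frac C{\Re p-\omega}\qquad\text{for }\Re p>\max\{\omega,\sigma_0\}.
\]
Suppose that $\zeta(p)=i\tau$ is purely imaginary at such a point. Then $|\tau|\ge1$, and with $j$ as in \eqref{e:gap} we get $3/4\le|m(p)|\le CC_1/(\Re p-\omega)$. Thus $\Re\zeta$ has no zeros in some right half-plane. It is positive on the real axis, hence throughout that half-plane. Lemma~\ref{l:K} now gives \eqref{e:K}.

\smallskip\noindent
{\bf 3. The boundary datum.} By Corollary~\ref{c:order}, Lemma~\ref{l:wave} and Proposition~\ref{p:sub}~b), the maps $\psi\mapsto\cB\cS\psi$ and $\psi\mapsto\cB\cC\psi$ are bounded into $L^2(\Sigma)$, from $X_{\rho-1}$ and from $X_\rho$ respectively. Their adjoints
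\[
G\mapsto\int_0^T\cS(\tau)\cB^*G(\tau)\,d\tau,\qquad G\mapsto\int_0^T\cC(\tau)\cB^*G(\tau)\,d\tau
\]
are then bounded from $L^2(\Sigma)$ to $X_{\alpha_0}$ and to $X_{\alpha_0-1}$. Apply them to $G=g(t-\cdot)$, which depends continuously on $t$ in $L^2(\Sigma)$. We obtain
\[
(\cS*\cB^*g,\ \cC*\cB^*g)\in C([0,T];X_{\alpha_0}\times X_{\alpha_0-1}).
\]
Since $\cB^*g\in L^2(0,T;X_{\alpha_0-2})$, assertion ii) follows from \eqref{e:u}--\eqref{e:utt}.
\end{proof}

\begin{remark}
The geometry enters Step~3 only through \eqref{e:wave}, which is the dual form of \eqref{e:b2i} for the wave equation. So any better exponent which the wave equation enjoys in a particular domain, such as a parallelepiped, is inherited by \eqref{e:memory} for all kernels satisfying \eqref{e:K}.
\end{remark}

\section{Boundary regularity}\label{s:traces}

\begin{proof}[Proof of Theorem~\ref{t:main}, iii)]
Let $g=0$, let the data belong to $\cE$, and let $B$ satisfy \eqref{e:wave} for some exponent $r$. By \eqref{e:u}, \eqref{e:ut} and Proposition~\ref{p:sub}~b),
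\begin{equation}\label{e:Bu}
\|B\partial_t^ku\|_{L^2(0,T;Y)}\le C\big(\|u_0\|_{r+k}+\|u_1\|_{r+k-1}+\|\xi\|_{r+k-1}\big),\qquad k=0,1.
\end{equation}
The choice $B=\cB$, $Y=L^2(\Gamma)$, $r=\rho$, $k=0$ proves the claim for $s=0$. In the Neumann case we also use $k=1$, and the choice $Y=H^1(\Gamma)$, $r=\rho+1$, $k=0$, which Corollary~\ref{c:order} allows. This proves the claim for $s=1$. The intermediate values follow by interpolation.

Now let the initial data and $\xi$ vanish, and let $g\in C_c^\infty((0,T);L^2(\Gamma))$ be a Neumann datum. On the line $\Re p=\sigma$ we have $\Re\zeta\ge1$ and $|\zeta|\ge3|p|/4$. By \eqref{e:laplace}, \eqref{e:energy} and \eqref{e:trace}, $\widehat u$ decays rapidly in $H^1(\Omega)$ along this line. So $u\in C([0,T];H^1(\Omega))$, and its trace has transform $\cG(\zeta(p))\widehat g(p)$. Proposition~\ref{p:ntd} and Plancherel's theorem bound $e^{-\sigma t}u|_\Gamma$, extended by zero to $t<0$, in $H^\beta(\R;L^2(\Gamma))\cap L^2(\R;H^\beta(\Gamma))$ by $C\|g\|_{L^2(\Sigma)}$. Such data are dense in $L^2(\Sigma)$.
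\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, iv)]
{\bf 1. The stationary part.} Let the data belong to $\cE$, and put $h(t)=e^{-c^2t}$. We have $\xi=(I-\Delta)\eta$ and
\[
\|\eta\|_r=\|\xi\|_{r-2}\le\|u_0\|_r+\|u_2\|_{r-2}.
\]
The terms of \eqref{e:u} which contain $u_0$ and $u_1$ are covered by iii). For the functions \eqref{e:special} one computes $m^2\widehat F=1/(p+c^2)=\widehat h$, so the remaining term is $h*\cS\xi$. From
\[
\frac{1+\lambda^2}{\zeta^2+\lambda^2}=1+\frac{1-\zeta^2}{\zeta^2+\lambda^2},\qquad\zeta\widehat h=m\big(1-c^2\widehat h\big)
\]
we deduce
\[
v:=h*\cS\xi-h\eta=h*\cS\eta-M\big(\cC\eta-c^2h*\cC\eta\big).
\]
Proposition~\ref{p:sub}~b) then gives $\|Bv\|_{L^2(0,T;Y)}\le C\|\eta\|_r$ whenever $B$ satisfies \eqref{e:wave}. Moreover $v_t=\cS\xi-c^2v$, so that $\|Bv_t\|_{L^2(0,T;Y)}\le C\|\eta\|_{r+1}$. These are the analogues of \eqref{e:Bu}, and \eqref{e:renorm} follows as before.

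\smallskip\noindent
{\bf 2. The compatibility condition.} In the Dirichlet case, Step~1 shows that
\begin{equation}\label{e:dir}
\|\partial_\nu u-h\,\partial_\nu\eta\|_{L^2(\Sigma)}\le C\big(\|u_0\|_1+\|u_1\|_0+\|\xi\|_{-1}\big).
\end{equation}
If $\mu>-1/2$, Lemma~\ref{l:wave} gives $\|\partial_\nu\eta\|_\Gamma\le C\|\eta\|_{\mu+2}=C\|\xi\|_\mu$. This proves \eqref{e:compat}.

Suppose that \eqref{e:compat} holds for some $\mu\le-1/2$, and take $u_0=u_1=0$. Then \eqref{e:dir} implies $\|\partial_\nu\eta\|_\Gamma\le C\|\xi\|_{-1/2}$. Consequently
\[
\Big|\int\xi\Big|=\Big|\int\eta-\int_\Gamma\partial_\nu\eta\Big|\le C\|\xi\|_{-1/2}\qquad\text{for all }\xi\in\cE,
\]
which means that the constant function $1$ belongs to $X_{1/2}$. But Hardy's inequality in $X_1=H^1_0(\Omega)$ and interpolation give $X_{1/2}\subset L^2(\Omega;d^{-1}dx)$, whereas $\int d^{-1}=\infty$. This is a contradiction.
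\end{proof}

\begin{remarks}
1. The presence of a non-propagating term in MGT solutions was noticed in \cite{BP}. By \eqref{e:renorm}, the term $e^{-c^2t}\eta$ is the only obstruction to hidden regularity. For example, in the Neumann case with data in $X_1\times X_0\times X_{-1}$, one has $u|_\Sigma\in H^{\alpha_0}(\Sigma)$ if and only if $\eta|_\Gamma\in H^{\alpha_0}(\Gamma)$.

2. If $\Gamma$ is smooth, Dirichlet waves with data in $X_2\times X_1$ have normal derivative in $H^1(\Sigma)$, with continuous dependence \cite{LLT}. So \eqref{e:wave} holds with $B=\cB$, $Y=H^1(\Gamma)$, $r=2$, and the proof above gives \eqref{e:renorm} with $s=1$ in the Dirichlet case too. For data in $X_2\times X_1\times X_0$ it follows that $\partial_\nu u\in H^1(\Sigma)$ if and only if $\partial_\nu\eta\in H^1(\Gamma)$. Here $\partial_\nu\eta$ can be any element of $H^{1/2}(\Gamma)$. The question whether $g\in H^2(\Sigma)$ implies $\partial_\nu u\in H^1(\Sigma)$, raised in \cite[Remarks~1.2\,(iii)]{BE}, therefore has a negative answer for general initial data, already when $g=0$.
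\end{remarks}

\section{Upper bounds for the Neumann exponent}\label{s:sharp}
In this section $\cT=\partial_\nu$, and $p\widehat N(p)$ is bounded in a right half-plane. We first reduce assertion v) to a stationary inequality.

\begin{lemma}\label{l:converse}
Let $0\le s\le1$. Suppose that for every $g\in L^2(\Sigma)$ the solution with $u_0=u_1=\xi=0$ satisfies $(u,u_t)\in C([0,T];X_s\times X_{s-1})$. Then
\begin{equation}\label{e:quasi}
\|v\|_\Gamma\le C\lambda^{1-s}\big(\|v\|+\lambda^{-1}\|(\Delta+\lambda^2)v\|\big),\qquad v\in X_2,\quad\lambda\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $p(m^2-1)=m^2\gamma p\widehat N$ is bounded and holomorphic in a right half-plane. It is thus the symbol of a causal operator $\cK$ which is bounded on $L^2(0,T;X_{s-1})$. By \eqref{e:laplace},
\[
u_{tt}-\Delta u=\cB^*g-\cK u_t .
\]
Duhamel's formula shows that the solution $z$ of the wave equation with the same data also satisfies $(z,z_t)\in C([0,T];X_s\times X_{s-1})$. The map $g\mapsto(z(T),z_t(T))$ is bounded by the closed graph theorem. By duality,
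\[
\|\cB e^{it\Lambda}\psi\|_{L^2(\Sigma)}\le C\|\psi\|_{1-s},\qquad\psi\in\cE .
\]
For $v\in\cE$, apply the embedding $H^1(0,T)\subset C[0,T]$ to $t\mapsto\cB e^{it(\Lambda-\lambda)}v$. This gives
\[
\|v\|_\Gamma\le C\big(\|v\|_{1-s}+\|(\Lambda-\lambda)v\|_{1-s}\big).
\]
Considering separately $\tau\le2\lambda$ and $\tau>2\lambda$, one checks that
\[
(1+\tau)^{1-s}(1+|\tau-\lambda|)\le C\lambda^{1-s}\big(1+\lambda^{-1}|\tau^2-\lambda^2|\big),\qquad\tau\ge0 .
\]
This proves \eqref{e:quasi} on $\cE$, and by density on $X_2$.
\end{proof}

We shall test \eqref{e:quasi} on two families of functions. The first consists of the classical whispering gallery modes; cf.\ \cite{BHT}. The second is built from the Rayleigh-Bloch surface waves of a corrugated wall. Their existence by a variational argument is known \cite{LM}, and we need a quantitative version of it.

\begin{proof}[Proof of Theorem~\ref{t:main}, v)]
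It suffices to find the restrictions which \eqref{e:quasi} imposes on $s\in[0,1]$.

\smallskip\noindent
{\bf 1. The unit ball.} Let $Y_k$ be a real spherical harmonic of large degree $k$, and $\mu_k=k(k+n-2)$. Let $v$ be the lowest normalized Neumann eigenfunction of the form $R(|x|)Y_k(x/|x|)$, with eigenvalue $\lambda^2$. The trial function $R=(|x|-1+k^{-2/3})_+$ shows that $\mu_k\le\lambda^2\le\mu_k+Ck^{4/3}$. Identity \eqref{e:rellich} with $Z=x$ gives $(\lambda^2-\mu_k)\|v\|_\Gamma^2=2\lambda^2$. Hence $\|v\|_\Gamma^2\ge C^{-1}\lambda^{2/3}$, and \eqref{e:quasi} forces $s\le2/3$.

\smallskip\noindent
{\bf 2. A surface wave.} Fix a smooth, even, $\pi$-periodic function $\phi\not\equiv0$ with $-1\le\phi\le0$ and $\phi=0$ on $[\pi/4,3\pi/4]$. Then $c_0=-\int_0^{\pi/2}\phi(x)\cos2x\,dx$ is positive. For small $\theta>0$ consider $-\Delta$ in
\[
D=\{(x,y)\colon0<x<\pi/2,\ y>\theta\phi(x)\},
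\]
with the Dirichlet condition on $x=\pi/2$ and the Neumann condition elsewhere. Neumann bracketing along $y=1$ shows that the spectrum below $1$ is discrete.

For $U_0=e^{-\varepsilon y}\cos x$ with $\varepsilon=c_0\theta$, we have $\int_DU_0^2\le C/\theta$ and
\begin{align*}
\int_D\big(|\nabla U_0|^2-U_0^2\big)&=\frac1{2\varepsilon}\int_0^{\pi/2}\big(\varepsilon^2\cos^2x-\cos2x\big)e^{-2\varepsilon\theta\phi(x)}dx\\
&=\frac{\pi\varepsilon}8-c_0\theta+O(\theta^3)\le-\frac{c_0\theta}2 .
\end{align*}
So there is a real eigenfunction $U$, with $\int_DU^2=1$, whose eigenvalue satisfies $E\le1-C^{-1}\theta^2$.

Put $S=\int_0^{\pi/2}U(x,\theta\phi(x))^2dx$. Integration along vertical lines gives $S\le2\sqrt E\le2$, and also
\[
\int_{D\cap\{y<0\}}U^2\le2\theta S+2\theta^2\int_{D\cap\{y<0\}}U_y^2 .
\]
In $D\cap\{y>0\}$ the integral of $U^2$ is at most that of $U_x^2$, because $U=0$ on $x=\pi/2$. Adding the two inequalities, we get $1-E=\int_D(U^2-|\nabla U|^2)\le2\theta S$. For small $\theta$ it follows that
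\begin{equation}\label{e:surface}
S\ge C^{-1}\theta,\qquad1/2\le E\le1 .
\end{equation}
Reflect $U$ evenly across $x=0$, and continue it by $U(x+\pi,y)=-U(x,y)$. The result is a weak solution of $\Delta U+EU=0$ in $\{y>\theta\phi(x)\}$ with the Neumann condition.

\smallskip\noindent
{\bf 3. The domain.} For large $j$ put $k_j=2^j$ and $\theta_j=k_j^{-\kappa}/j$. Choose disjoint intervals $I_j\subset(0,1)$, with left endpoints $a_j$, each made of $\lfloor k_j/j^2\rfloor$ periods of length $\pi/k_j$. Define
\[
\Phi(x)=\theta_jk_j^{-1}\phi\big(k_j(x-a_j)+\pi/2\big)\quad\text{on }I_j,\qquad\Phi=0\quad\text{elsewhere}.
\]
The pieces are smooth and have disjoint compact supports. The derivative of the $j$-th piece has supremum norm and $C^{0,\kappa}$ seminorm at most $C/j$. Hence $\Phi\in C^{1,\kappa}$, and $\Phi\in C^1$ if $\kappa=0$. Let $\Omega$ be a bounded domain of the same regularity which coincides with $\{x_n>\Phi(x_1)\}$ in the cube $(-2,2)^n$.

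\smallskip\noindent
{\bf 4. Quasimodes.} Take $U$ and $E$ from Step~2 with $\theta=\theta_j$, and put
\[
\lambda=k_j\sqrt E,\qquad U_j(x)=U\big(k_j(x_1-a_j)+\pi/2,\ k_jx_n\big).
\]
Choose $\chi_j\in C_c^\infty(I_j)$ with values in $[0,1]$, equal to $1$ on at least a third of the periods, such that
\[
\chi_j'\Phi'=0,\qquad|\chi_j'|\le Cj^2,\qquad|\chi_j''|\le Cj^2k_j .
\]
A smoothed staircase will do, with steps of height comparable to $j^2/k_j$ and width comparable to $1/k_j$, placed on the flat parts of $\Phi$. Let $\chi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put
\[
\chi(x)=\chi_j(x_1)\prod_{i=2}^n\chi_0(x_i),\qquad v=\chi U_j .
\]
Since $\partial_\nu\chi=0$ on $\Gamma$, we have $v\in X_2$ and $(\Delta+\lambda^2)v=2\nabla\chi\cdot\nabla U_j+U_j\Delta\chi$.

Let $Q_j$ be the integral of $U_j^2$ over the planar region $\{x_1\in I_j,\ x_n>\Phi(x_1)\}$. The integral of $|\nabla U_j|^2$ over this region is $\lambda^2Q_j$. By \eqref{e:surface} and scaling,
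\[
\|v\|^2\le CQ_j,\qquad\|(\Delta+\lambda^2)v\|^2\le Cj^4\lambda^2Q_j,\qquad\|v\|_\Gamma^2\ge C^{-1}\theta_jk_jQ_j .
\]
Thus \eqref{e:quasi} implies $k_j^{1-\kappa}\le Cj^5k_j^{2-2s}$ for all large $j$, and so $s\le(1+\kappa)/2$.
\end{proof}

\end{document}
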